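\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb E}
\newcommand{\Ec}{\mathcal E}
\newcommand{\Hc}{\mathcal H}
\newcommand{\Pc}{\mathcal P}
\newcommand{\be}{\breve\epsilon}
\newcommand{\he}{\hat\epsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator*{\argmin}{arg\,min}

\title{Sparsity in multiple kernel learning without global boundedness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Oracle inequalities for sparse multiple kernel learning are proved without any bound on the sup-norm of the candidate prediction rules. In the inequalities of Koltchinskii and Yuan, the square of such a bound multiplies the whole error term. It is replaced here by an additive term, which is shown to be unavoidable. A second inequality also dispenses with all conditions on the dictionary. As a consequence, the minimax rates for sparse additive models with dependent covariates are found up to constants and are attained adaptively. They differ from the known rate for independent covariates, even when the component spaces satisfy a lower frame bound with constant close to one.
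\end{abstract}

\section{Introduction}

Suppose that $(X_1,Y_1),\dots,(X_n,Y_n)$ is an i.i.d.\ sample from a distribution $P$ on $S\times T$, and write $\Pi$ for the law of $X_1$. For a loss $\ell$, put $(\ell\circ f)(x,y)=\ell(y,f(x))$. Let $f_*$ minimize $P(\ell\circ f)$ among measurable functions, and denote the excess risk by
\[
\Ec(f):=P(\ell\circ f)-P(\ell\circ f_*).
\]
The norm of $L_2(\Pi)$ is written $\|\cdot\|_\Pi$. For a subsample $G$, the empirical measure and the empirical $L_2$-norm are $P_G$ and $\|\cdot\|_G$.

The dictionary consists of measurable kernels $K_1,\dots,K_N$ with $K_j(x,x)\le1$. Their reproducing kernel Hilbert spaces $\Hc_j$ are assumed separable. An element $f=(f_1,\dots,f_N)$ of $\Hc^{(N)}:=\Hc_1\times\dots\times\Hc_N$ also stands for the function $\sum_jf_j$, and $J_f:=\{j:f_j\ne0\}$. Oracles and estimators are taken from a closed convex set $D\subset\Hc^{(N)}$ containing $0$. The choice $D=\Hc^{(N)}$ is allowed.

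\subsection{Sparse recovery via double penalization}

Fix $A\ge4$ and $\bar N\ge N\vee\log^2n$, and put $L:=A\log\bar N$. Let $\lambda_k^{(j)}$ be the eigenvalues of the integral operator with kernel $K_j$ in $L_2(\Pi)$, and define
\begin{equation}\label{eps}
\be_j(m):=\inf\Bigl\{\epsilon\ge\sqrt{L/m}:\ \Bigl(\frac1m\sum_k\lambda_k^{(j)}\wedge u^2\Bigr)^{1/2}\le\epsilon u+\epsilon^2\ \ \forall u\in(0,1]\Bigr\},\qquad \be_j:=\be_j(n).
\end{equation}
For a subsample $G$ of size $m$, define $\he_j(G)$ in the same way from the eigenvalues of the matrix $\hat K_j=(K_j(X_a,X_b)/m)_{a,b\in G}$.

Koltchinskii and Yuan (2010) minimize the empirical risk over $D$ with the penalty $\sum_j(\epsilon_j\|f_j\|_{L_2(\Pi_n)}+\epsilon_j^2\|f_j\|_{\Hc_j})$, where $\Pi_n$ is the empirical design distribution and $\epsilon_j=\tau\he_j$. Their Theorems 2 and 3 give, with high probability,
\begin{equation}\label{KY}
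\Ec(\hat f)\le2\Ec(f)+C\tau^2\sum_{j\in J_f}\be_j^2\bigl(\beta^2+\|f_j\|_{\Hc_j}\bigr),
\end{equation}
where $\beta$ measures the dependence among the spaces $\Hc_j$. The factor $\tau$ must exceed a multiple of the Lipschitz constant of the loss on $[-R,R]$, where $R$ bounds the sup-norms of $f_*$ and of all members of $D$. For the quadratic loss this means $\tau\gtrsim R$. Sums of $d$ components of unit norm can have $R=d$, and the error term is then $d^3\be^2$ instead of $d\be^2$. For $D=\Hc^{(N)}$ there is no bound at all.

Later work removed $R$ under other assumptions. In an additive model with $d$ components of smoothness $\alpha$, put $\epsilon^2=n^{-2\alpha/(2\alpha+1)}+n^{-1}\log N$. Raskutti, Wainwright and Yu (2012) obtained the rate $d\epsilon^2$ for independent covariates, together with a minimax lower bound, and raised the question of correlated covariates. Suzuki and Sugiyama (2013) allowed dependence but restricted the growth of $d$. Tan and Zhang (2019, Proposition 1 of the arXiv version) weakened this restriction to
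\begin{equation}\label{TZ}
d=o\Bigl(\epsilon^{1/(2\alpha)}\sqrt{n/\log(nN)}\Bigr).
\end{equation}
Yao and Zhang (2020) used a multiresolution basis expansion and reached a nearly optimal sample size condition. Ferrere, Gamboa and Loubes (2026) treated non-sparse additive models whose joint design density is bounded above and below. These papers give sufficient conditions for the usual rates. We know of no earlier result that determines the rate when such conditions fail.

\subsection{The cost of unboundedness}

We show that the factor $R^2$ in (\ref{KY}) can be traded for an additive term, and we find the exact size of that term. For arbitrary kernels and $d$ components of unit norm, the error term becomes $d\be^2+d^2L/n$. For additive models, with $L_d:=\log(eN/d)$, the minimax rates are as follows.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{ll}
design (with uniform marginals)&minimax rate\\\hline
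independent (Raskutti et al., 2012)&$dn^{-2\alpha/(2\alpha+1)}+dL_d/n$\\
bounded $\beta$ (Theorem \ref{t3})&$dn^{-2\alpha/(2\alpha+1)}+dL_d/n+d\,(dL_d/n)^{2\alpha}$\\
arbitrary (Theorem \ref{t3})&$dn^{-2\alpha/(2\alpha+1)}+d^2L_d/n$
\end{tabular}
\end{center}
For bounded $\beta$, the first rate therefore holds if and only if $d\lesssim\epsilon^{1/\alpha}n/L_d$. This is essentially the square of the bound in (\ref{TZ}). Beyond this range the new term changes the answer substantially. If $\alpha=1$, $\log N=n^{1/2}$ and $d=n^{2/5}$, the first rate is $n^{-1/10}$ and the second is $n^{1/5}$.

\subsection{Multistage estimation}\label{s:est}

The analyses of dependent designs cited above compare the empirical and population norms of sums $\sum_jh_j$ uniformly over large classes. We avoid this comparison by using a different estimator, whose ingredients are known. Multistage mirror descent was used for sparse linear models by Agarwal, Negahban and Wainwright (2012), Juditsky, Kulunchakov and Tsyntseus (2020) and Bekri, Ilandarideva, Juditsky and Perchet (2022). Each stage below is the dual averaging method of Xiao (2010), with the variance reduction of Johnson and Zhang (2013). The final selection follows Lepski (1990). Terms of the form $\|f\|_{\ell_1}^2\log N/n$ are familiar from linear prediction; see Kivinen and Warmuth (1997) and, with additional logarithms, Foygel and Srebro (2011).

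Fix a small constant $\eta>0$ and let $\bar s:=1+\lceil5\log_2n\rceil$. Take disjoint subsamples $G_0,V$ of size $\lfloor n/4\rfloor$, and $G_s,G_s'$ of size $n_s:=\lfloor n/(8s^2)\rfloor$ for $1\le s\le\bar s$. Write $\he_j:=\he_j(G_0)$. Given a target accuracy $r>0$ and an exponent $q\ge2$, put
\[
r_s:=2^{s-1}r,\qquad B_s^2:=\frac{\eta^2r_sn}{s^3q},\qquad p:=\frac q{q-1},\qquad [x]:=N^{1/q}\|x\|_{\ell_p}\ge\|x\|_{\ell_1}\quad(x\in\mathbb R^N).
\]
Note that $B_s\ge B_1/3$. Starting from $g^{\bar s+1}=0$, we compute $g^{\bar s},\dots,g^1$ in this order. Stage $s$ uses a norm $\|\cdot\|_{(s)}$, a convex penalty $\Psi_s$ and a closed convex set $W_s\subset D$. There are two ways of choosing them.

\medskip\noindent\emph{The penalized scheme.} Let $\gamma_s$ be the least $\gamma\ge0$ such that, for all $j$ and all $h\in\Hc_j$,
\begin{equation}\label{gamma}
\|h\|_\infty^2\le(B_s/r_s)^2\bigl((\he_j\vee\gamma)^2\|h\|_{G_0}^2+(\he_j\vee\gamma)^4\|h\|_{\Hc_j}^2\bigr).
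\end{equation}
Put $\epsilon_{j,s}:=(s\he_j/\eta)\vee\gamma_s$ and $|h|_{j,s}^2:=\epsilon_{j,s}^2\|h\|_{G_0}^2+\epsilon_{j,s}^4\|h\|_{\Hc_j}^2$ for $h\in\Hc_j$. Define
\begin{gather*}
\|h\|_{(s)}:=\frac{B_s}{r_s}\bigl[(|h_j|_{j,s})_j\bigr],\qquad
\Psi_s(h):=\sum_j\bigl(\epsilon_{j,s}\|h_j\|_{G_0}+\epsilon_{j,s}^2\|h_j\|_{\Hc_j}\bigr),\\
W_s:=\{g\in D:\|g-g^{s+1}\|_{(s)}\le2B_s\}.
\end{gather*}
Thus the double penalty is kept, but its parameters are raised until they control the sup-norm.

\medskip\noindent\emph{The hull scheme.} Put $\|h\|_{(s)}:=[(\|h_j\|_{\Hc_j})_j]$ and $\Psi_s:=0$. Let $W_s$ be the closed convex hull of the set $\mathcal A_s$ of all $g\in D$ with
\begin{equation}\label{hull}
\|g\|_{(s)}\le B_1/6,\qquad s^2\sum_{j\in J_g}\he_j^2(1+\|g_j\|_{\Hc_j}^2)\le\eta^3r_s,\qquad\|g-g^{s+1}\|_{G_s}^2\le r_s/\eta .
\end{equation}
If $\mathcal A_s$ is empty, take $W_s=\{g^{s+1}\}$.

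\medskip
In both schemes $\|h\|_\infty\le\|h\|_{(s)}$, and $W_s$ lies in the ball of radius $2B_s$ around $g^{s+1}$. Let $\ell'$ be the derivative of $\ell$ in its second argument, and let $(X_i',Y_i')$, $i\le n_s$, be the points of $G_s'$. For $i=1,\dots,n_s$, compute
\begin{align}
w_i&:=\argmin_{g\in W_s}\Bigl\{\sum_{k<i}a_kg(X_k')+i\Bigl(P_{G_s}\bigl((\ell'\circ g^{s+1})g\bigr)+\Psi_s(g)\Bigr)+\frac q{2\eta}\|g-g^{s+1}\|_{(s)}^2\Bigr\},\label{iter}\\
a_i&:=\ell'(Y_i',w_i(X_i'))-\ell'(Y_i',g^{s+1}(X_i')),\notag
\end{align}
and set $g^s:=n_s^{-1}\sum_iw_i$. The output is $\hat f^{r,q}:=g^1$. We attach to it the ball $\mathcal B^{r,q}:=\{g\in\Hc^{(N)}:\|g-g^1\|_{(1)}\le B_1\}$.

Finally, take $q=L$ and let $r$ run over the integer powers of $2$ in $[1/n,n^2]$. Call $r$ \emph{admissible} if $\mathcal B^{r,L}$ meets $\mathcal B^{r',L}$ for every larger $r'$ in this grid. The estimator is
\begin{equation}\label{select}
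\hat f:=\hat f^{\hat r,L},\qquad\hat r:=\argmin_{r\text{ admissible}}\bigl\{P_V(\ell\circ\hat f^{r,L})+\sqrt\eta\,r\bigr\}.
\end{equation}

Section \ref{s:oracle} states the results and Section \ref{s:prelim} collects bounds for the individual kernels. The oracle inequalities are proved in Section \ref{s:proofs}, using a bound for one stage established in Section \ref{s:stage}. Section \ref{s:minimax} treats the minimax rates.

\section{Oracle inequalities}\label{s:oracle}

\subsection{Loss functions of quadratic type}

We assume that $\ell(y,\cdot)$ is twice continuously differentiable and that
\[
0<m_*\le\tfrac12\,\partial^2\ell(y,u)/\partial u^2\le M_*
\]
on an interval, possibly $\mathbb R$, that contains the values of $f_*$ and of all $g\in D$. We also assume that $\xi:=\ell'\circ f_*$ satisfies $\E(e^{u\xi}\mid X)\le e^{\sigma^2u^2/2}$ for all real $u$. In particular $\E(\xi\mid X)=0$, and Taylor's formula gives
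\begin{equation}\label{quad}
m_*\|g-f_*\|_\Pi^2\le\Ec(g)\le M_*\|g-f_*\|_\Pi^2,\qquad g\in D.
\end{equation}
This covers the losses of Koltchinskii and Yuan on bounded domains. It also covers the quadratic loss with sub-Gaussian noise on all of $\Hc^{(N)}$.

\subsection{Geometry of the dictionary}

As in Koltchinskii and Yuan (2010), let $\beta_{2,b}(J)$ be the least $\beta$ such that
\[
\sum_{j\in J}\|h_j\|_\Pi^2\le\beta^2\|h\|_\Pi^2\quad\text{whenever}\quad\sum_{j\notin J}\|h_j\|_\Pi\le b\sum_{j\in J}\|h_j\|_\Pi,\quad h\in\Hc^{(N)}.
\]
It is nondecreasing in $b$. Put $\Lambda:=\max_j\be_j/\min_j\be_j$. Let $\kappa\ge1$ and $\theta\in(0,1]$ be any numbers such that
\begin{equation}\label{interp}
\|h\|_\infty\le\kappa\|h\|_\Pi^{1-\theta}\|h\|_{\Hc_j}^\theta,\qquad h\in\Hc_j,\ j\le N.
\end{equation}
This is not a restriction, since $\kappa=\theta=1$ is always possible. For univariate Sobolev spaces of order $\alpha$ and marginal densities bounded below, one can take $\theta=1/(2\alpha)$. The estimator (\ref{select}) does not use $\kappa$, $\theta$, $\beta$ or the sparsity.

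\subsection{Excess risk bounds}

In the next two theorems, $\delta\in(0,1]$ is arbitrary and $\eta$ is a sufficiently small constant depending only on $\delta,m_*,M_*,\sigma$. The constants $C_1,C_2,n_0>0$ depend only on these quantities and on $\theta$. The constants $b$ and $C$ are numerical, and $n\ge n_0$.

\begin{theorem}\label{t1}
Let $\hat f$ be given by (\ref{select}) with the penalized scheme. For $f\in D$, put $\beta:=\beta_{2,b\Lambda}(J_f)$, $F:=\sum_{j\in J_f}(\beta^2+\|f_j\|_{\Hc_j})$ and
\[
Q(f):=\sum_{j\in J_f}\be_j^2\bigl(\beta^2+\|f_j\|_{\Hc_j}\bigr)+F\Bigl(\frac{\kappa^2FL}n\Bigr)^{1/\theta}+\bigl(1+\|f-f_*\|_\infty^2\bigr)\frac Ln .
\]
For every oracle $f\in D$ with $\Ec(f)+Q(f)\le n$, with probability at least $1-C\bar N^{-A/2}$,
\[
\Ec(\hat f)+C_1\sum_{j=1}^N\bigl(\be_j\|\hat f_j-f_j\|_\Pi+\be_j^2\|\hat f_j-f_j\|_{\Hc_j}\bigr)\le(1+\delta)\Ec(f)+C_2Q(f).
\]
\end{theorem}

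The second result makes no assumption on the dictionary.

\begin{theorem}\label{t2}
Let $\hat f$ be given by (\ref{select}) with the hull scheme, and put
\[
Q'(f):=\sum_{j\in J_f}\be_j^2\bigl(1+\|f_j\|_{\Hc_j}^2\bigr)+\Bigl(1+\Bigl(\sum_j\|f_j\|_{\Hc_j}\Bigr)^2+\|f-f_*\|_\infty^2\Bigr)\frac Ln .
\]
For every oracle $f\in D$ with $\Ec(f)+Q'(f)\le n$, with probability at least $1-C\bar N^{-A/2}$,
\[
\Ec(\hat f)\le(1+\delta)\Ec(f)+C_2Q'(f).
\]
\end{theorem}

The additional terms cannot be removed. To state this, let $S=\mathbb T^N$, where $\mathbb T=[-\frac12,\frac12)$ is the circle. Let $\Hc_j$ consist of the centered functions of $x_j$ with
\[
\|h\|_{\Hc_j}^2:=c_\alpha\sum_{k\ne0}|k|^{2\alpha}|\hat h_k|^2<\infty,\qquad c_\alpha:=\sum_{k\ne0}|k|^{-2\alpha},\quad\alpha>1/2,
\]
where $\hat h_k$ are the Fourier coefficients. Suppose that $Y=f_*(X)+\varepsilon$, with $\varepsilon$ standard normal and independent of $X$. Let $\mathcal F_d$ be the class of $f$ with $|J_f|\le d$ and $\max_j\|f_j\|_{\Hc_j}\le1$. Let $\Pc_\infty$ be the set of designs with uniform marginals. Let $\Pc_\beta\subset\Pc_\infty$ consist of the designs for which
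\begin{equation}\label{frame}
\sum_{j=1}^N\|h_j\|_\Pi^2\le\beta^2\|h\|_\Pi^2\qquad\text{for all }h\in\Hc^{(N)}.
\end{equation}
Define
\[
\psi_\beta(d):=dn^{-\frac{2\alpha}{2\alpha+1}}+\frac{dL_d}n+d\Bigl(\frac{dL_d}n\Bigr)^{2\alpha}\quad(\beta<\infty),\qquad
\psi_\infty(d):=dn^{-\frac{2\alpha}{2\alpha+1}}+\frac{d^2L_d}n .
\]

\begin{theorem}\label{t3}
Let $\beta\in(1,\infty]$. There exist $c,C,n_0>0$, depending only on $\alpha$ and $\beta$, and an estimator $\hat f$ that does not depend on $d$, with the following property. For $n\ge n_0$ and all $1\le d\le N$ with $dL_d\le n$,
\begin{align*}
\sup_{\Pi\in\Pc_\beta,\,f_*\in\mathcal F_d}\mathbb P\bigl\{\|\hat f-f_*\|_\Pi^2>C\psi_\beta(d)\bigr\}&\le\tfrac1{10},\\
\inf_{\tilde f}\ \sup_{\Pi\in\Pc_\beta,\,f_*\in\mathcal F_d}\mathbb P\bigl\{\|\tilde f-f_*\|_\Pi^2\ge c\psi_\beta(d)\bigr\}&\ge\tfrac14,
\end{align*}
where the infimum is over all estimators.
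\end{theorem}

For general kernels the extra term is present even if the dictionary is orthogonal.

\begin{proposition}\label{p4}
Let $d\le N$ be even and $dL_d\le n$. There exist a design and $N$ kernels of rank one, with $K_j(x,x)\le1$, $\be_j^2=L/n$ and spaces $\Hc_j$ orthogonal in $L_2(\Pi)$, for which the following holds. For every estimator $\tilde f$ there is an $f_*$ with $d$ components of norm one such that $\|\tilde f-f_*\|_\Pi^2\ge cd^2L_d/n$ with probability at least $1/4$. Here $c>0$ is numerical, and the noise may be zero.
\end{proposition}

\noindent\textbf{Remarks.} 1. By Proposition \ref{p4}, no estimator satisfies (\ref{KY}) on unbounded domains with a constant $\tau$. When $R$ is bounded by a constant, (\ref{KY}) has no extra term and can be the smaller bound. We do not know whether the penalized empirical risk minimizer itself satisfies Theorem \ref{t1}.

2. Since $\beta_{2,b\Lambda}\le\beta_{2,\infty}$, Theorem \ref{t1} covers the geometric settings of both theorems of Koltchinskii and Yuan. The term $\|f-f_*\|_\infty^2L/n$ vanishes in a well-specified model.

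3. The penalized scheme requires only convex optimization and, for (\ref{gamma}), suprema over $x\in S$. The hull scheme involves a search over supports and is not computationally efficient.

4. By Theorem \ref{t3}, uniformly consistent estimation over $\Pc_\beta$, $1<\beta<\infty$, is possible exactly when $d=o((n/L_d)^{2\alpha/(2\alpha+1)})$. Over $\Pc_\infty$ the condition is $d=o(\sqrt{n/L_d})$.

\section{Preliminary bounds}\label{s:prelim}

In Sections \ref{s:prelim}--\ref{s:stage}, $C$ denotes constants that depend only on $m_*,M_*,\sigma$ and \emph{not} on $\eta$. We take $\eta$ small and $n$ large, so that in particular $n_s\ge n/(16s^2)$.

\subsection{Comparison of norms within one space}

We use Theorem 4, Proposition 5 and Theorem 6 of Koltchinskii and Yuan (2010), with their parameter $N$ equal to $\bar N$. They give a numerical constant $c_0$ such that, for each $j$ and each subsample $G$ of size $m$, the following hold with probability at least $1-2\bar N^{-A}$. First, $c_0^{-1}\le\he_j(G)/\be_j(m)\le c_0$. Second, for all $h\in\Hc_j$,
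\[
\|h\|_\Pi\le c_0\bigl(\|h\|_G+\be_j(m)\|h\|_{\Hc_j}\bigr),\qquad\|h\|_G\le c_0\bigl(\|h\|_\Pi+\be_j(m)\|h\|_{\Hc_j}\bigr).
\]
Definition (\ref{eps}) gives $\be_j\le\be_j(m)\le\sqrt{n/m}\,\be_j$ for $m\le n$. Hence, outside an event of probability $2(\bar s+1)\bar N^{1-A}$, for a numerical $C_0\ge1$ and all $j$, $s$ and $h\in\Hc_j$,
\begin{equation}\label{cmp}
\begin{gathered}
C_0^{-1}\be_j\le\he_j\le C_0\be_j,\qquad\he_j(G_s)\le C_0s\he_j,\qquad\|h\|_{G_s}\le C_0(\|h\|_{G_0}+s\he_j\|h\|_{\Hc_j}),\\
\|h\|_\Pi\le C_0(\|h\|_{G_0}+\he_j\|h\|_{\Hc_j}),\qquad\|h\|_{G_0}\le C_0(\|h\|_\Pi+\he_j\|h\|_{\Hc_j}).
\end{gathered}
\end{equation}

\subsection{The noise process}

\begin{lemma}\label{noise}
Let $G$ be a subsample of size $m$ and let $e_j:=\he_j(G)$. With probability at least $1-2\bar N^{1-A}$, for all $J\subset\{1,\dots,N\}$ and all $h$ with $J_h\subset J$,
\begin{equation}\label{nb}
|P_G(\xi h)|\le4\sigma\Bigl(\sum_{j\in J}e_j^2\Bigr)^{1/2}\Bigl(\|h\|_G^2+\sum_{j\in J}e_j^2\|h_j\|_{\Hc_j}^2\Bigr)^{1/2}.
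\end{equation}
\end{lemma}

\begin{proof}
Condition on the design points and fix $J\neq\emptyset$. Define $U:\bigoplus_{j\in J}\Hc_j\to\mathbb R^m$ by $Uu:=m^{-1/2}(\sum_je_j^{-1}u_j(X_a))_{a\in G}$. Then $UU^*=\Gamma:=\sum_{j\in J}\Gamma_j$, where $\Gamma_j:=\hat K_j/e_j^2$. Put $u_j=e_jh_j$, and let $\boldsymbol\xi\in\mathbb R^m$ be the vector of noise values. By the Cauchy--Schwarz inequality,
\[
\sqrt m\,|P_G(\xi h)|=|\langle\boldsymbol\xi,Uu\rangle|\le\langle\boldsymbol\xi,\Sigma\boldsymbol\xi\rangle^{1/2}(\|Uu\|^2+\|u\|^2)^{1/2},\qquad\Sigma:=\Gamma(I+\Gamma)^{-1}.
\]
We have $\|\Sigma\|\le1$. Since $(I+\Gamma)^{-1}\preceq(I+\Gamma_j)^{-1}$,
\[
\tr\Sigma\le\sum_{j\in J}\tr\Gamma_j(I+\Gamma_j)^{-1}\le\sum_{j\in J}e_j^{-2}\sum_k\bigl(\hat\lambda_k^{(j)}\wedge e_j^2\bigr)\le4m\sum_{j\in J}e_j^2 ,
\]
where $\hat\lambda_k^{(j)}$ are the eigenvalues of $\hat K_j$. The last step uses the definition of $e_j$ at $u=e_j$ if $e_j\le1$, and $\tr\hat K_j\le1$ otherwise.

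By Hsu, Kakade and Zhang (2012), with probability at least $1-e^{-t}$,
\[
\langle\boldsymbol\xi,\Sigma\boldsymbol\xi\rangle\le\sigma^2\bigl(\tr\Sigma+2\sqrt{t\tr\Sigma^2}+2t\|\Sigma\|\bigr)\le\sigma^2(2\tr\Sigma+3t).
\]
Take $t=|J|L\le m\sum_{j\in J}e_j^2$ and note that $\sum_{J\ne\emptyset}\bar N^{-A|J|}\le2\bar N^{1-A}$.
\end{proof}

Let $E$ be the event on which (\ref{cmp}) holds and (\ref{nb}) holds for all the subsamples $G_s$. Since $\log n\le\sqrt{\bar N}$, the probability $\mathbb P(E^c)$ is at most a numerical multiple of $\bar N^{-A/2}$.

\section{Proofs of the oracle inequalities}\label{s:proofs}

All the upper bounds follow from one result about a fixed pair $(r,q)$. It has three cases.
\begin{itemize}
\item[(a)] The scheme is penalized, $q\ge\log N$, $J=J_f$ and $\beta=\beta_{2,b\Lambda}(J)$, with $b:=8C_0^4$.
\item[(b)] The scheme is penalized, $J\supset J_f$, $|J|\ge Ne^{-q}$, all $\be_j$ are equal, (\ref{frame}) holds with $\beta\ge1$, and $\max_j\|g_j\|_{\Hc_j}\le1$ for all $g\in D$.
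\item[(c)] The hull scheme is used.
\end{itemize}
In cases (a) and (b), put $F:=\sum_{j\in J}(\beta^2+\|f_j\|_{\Hc_j})$ and
\[
Q_q:=\sum_{j\in J}\be_j^2(\beta^2+\|f_j\|_{\Hc_j})+F(\kappa^2Fq/n)^{1/\theta}+(1+\|f-f_*\|_\infty^2)q/n .
\]
In case (c), put
\[
Q_q:=\sum_{j\in J_f}\be_j^2(1+\|f_j\|_{\Hc_j}^2)+(1+\|f\|_{(1)}^2+\|f-f_*\|_\infty^2)q/n .
\]

\begin{theorem}\label{tech}
There is a constant $C_3$, depending only on $\eta$ and $\theta$, with the following property. Suppose that $f\in D$ and $20\Ec(f)+C_3Q_q\le r\le n^2$. Then on $E$, except for an event of probability $4e^{-q}$,
\[
\Ec(\hat f^{r,q})\le\Ec(f)+C\eta r\le r\qquad\text{and}\qquad f\in\mathcal B^{r,q}.
\]
\end{theorem}

The proof uses the following lemma, which is proved in Section \ref{s:stage}.

\begin{lemma}\label{stage}
Fix $s$ and $f\in D$, and condition on $G_0$ and on the subsamples used in earlier stages. Suppose that $\|f-f_*\|_\infty\le3B_s$ and
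\begin{equation}\label{inv}
\Ec(g^{s+1})\le2r_s,\qquad\|g^{s+1}-f\|_{(s)}\le2B_s .
\end{equation}
Then, with conditional probability at least $1-2e^{-sq}$, either $f\notin W_s$ or
\begin{equation}\label{onestage}
(1-C\eta)\Ec(g^s)+\Psi_s(g^s)\le\Ec(f)+\Psi_s(f)+C\eta r_s+\sup_{g\in W_s}|P_{G_s}(\xi(g-f))|.
\end{equation}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{tech}]
For $C_3$ large we have
\begin{equation}\label{B1}
1+\|f-f_*\|_\infty\le B_1\le3B_s.
\end{equation}
We show that (\ref{inv}) holds for $s=\bar s$. We also show that on $E$, except for an event of probability $3e^{-sq}$, (\ref{inv}) implies
\begin{equation}\label{out}
\Ec(g^s)\le\Ec(f)+C\eta r_s\le r_s,\qquad\|g^s-f\|_{(s)}\le B_s .
\end{equation}
This suffices. Indeed, $B_s/r_s$ decreases in $s$, so $\gamma_s$ and $\epsilon_{j,s}$ are nondecreasing. In both schemes it follows that $\|h\|_{(s-1)}/B_{s-1}\le2\|h\|_{(s)}/B_s$ whenever $\|\cdot\|_{(s)}$ is the penalized norm, while in the hull scheme the second parts of (\ref{inv}) and (\ref{out}) hold automatically, as shown below. So (\ref{out}) gives (\ref{inv}) for $s-1$. Finally, $\sum_s3e^{-sq}\le4e^{-q}$.

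The first part of (\ref{inv}) at $s=\bar s$ is common to all cases. In (a) and (b), $\|f\|_\infty\le F\le nr$, because $\be_j^2\ge1/n$. In (c), $\|f\|_\infty^2\le\|f\|_{(1)}^2\le nr$. As $r\le n^2$, in all cases $\|f\|_\infty^2\le n^4r$. By (\ref{quad}), $\Ec(0)\le Cn^4r\le n^5r\le r_{\bar s}$.

\medskip\noindent\emph{Cases (a) and (b). Step 1: the regularization parameters.} Let $\gamma>0$, $e:=\he_j\vee\gamma$ and $h\in\Hc_j$, and write $|h|^2=e^2\|h\|_{G_0}^2+e^4\|h\|_{\Hc_j}^2$. By (\ref{cmp}), $\|h\|_\Pi\le2C_0|h|/e$. Also $\|h\|_{\Hc_j}\le|h|/e^2$. So (\ref{interp}) gives $\|h\|_\infty\le2C_0\kappa\gamma^{-1-\theta}|h|$. Comparing with (\ref{gamma}), we get $\gamma_s^{2(1+\theta)}\le4C_0^2\kappa^2r_s^2/B_s^2$, that is,
\[
\Bigl(\frac{F\gamma_s^2}{r_s}\Bigr)^{1+\theta}\le\frac{4C_0^2s^3}{\eta^22^{(s-1)\theta}}\cdot\frac{\kappa^2F^{1+\theta}q}{nr^\theta}\le\frac{4C_0^2s^3}{\eta^22^{(s-1)\theta}C_3^\theta}.
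\]
Moreover, $s^2\he_j^2/\eta^2\le3C_0^2\eta^{-2}2^{s-1}\be_j^2$. Hence, for $C_3$ large and all $s$,
\begin{equation}\label{budget}
\sum_{j\in J}\epsilon_{j,s}^2(\beta^2+\|f_j\|_{\Hc_j})\le\eta^2r_s .
\end{equation}
From now on we write $\epsilon_j$ for $\epsilon_{j,s}$. Note that $\max_j\epsilon_j\le C_0^2\Lambda\min_j\epsilon_j$.

\medskip\noindent\emph{Step 2: from the penalty to the norm.} We claim that, for $g\in D$ and $h=g-f$,
\begin{equation}\label{claim}
\Psi_s(h)\le r_s/3\ \text{ and }\ \|h\|_\Pi^2\le Cr_s\quad\Longrightarrow\quad\|h\|_{(s)}\le B_s .
\end{equation}
Put $x_j:=|h_j|_{j,s}$, so that $\|x\|_{\ell_1}\le\Psi_s(h)$. We must show that $[x]\le r_s$. In case (a), $[x]\le e\|x\|_{\ell_1}\le r_s$.

In case (b), put $k:=Ne^{-q}\le|J|$. By (\ref{budget}), $k\beta^2\max_j\epsilon_j^2\le C\eta^2r_s$. By (\ref{cmp}), (\ref{frame}) and $\|h_j\|_{\Hc_j}\le2$,
\[
k\|x\|_{\ell_2}^2\le Ck\max_j\epsilon_j^2\,\bigl(\beta^2\|h\|_\Pi^2+\Psi_s(h)\bigr)\le C\eta^2r_s^2\le r_s^2/9 .
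\]
H\"older's inequality now gives $[x]\le e\|x\|_{\ell_1}^{1-2/q}(\sqrt k\|x\|_{\ell_2})^{2/q}\le r_s$. This proves (\ref{claim}).

Apply the claim with $s=\bar s$ and $g=0$. We have $\|f\|_\Pi^2\le r_{\bar s}$ and
\[
\Psi_{\bar s}(f)\le\sum_j(1+2\epsilon_j^2)\|f_j\|_{\Hc_j}\le nr+2\eta^2r_{\bar s}\le r_{\bar s}/3.
\]
Thus (\ref{inv}) holds for $s=\bar s$.

\medskip\noindent\emph{Step 3: one stage.} Assume (\ref{inv}), so that $f\in W_s$. Inequality (\ref{nb}) with $J=\{j\}$, together with (\ref{cmp}), yields
\[
|P_{G_s}(\xi h_j)|\le Cs\he_j(\|h_j\|_{G_0}+s\he_j\|h_j\|_{\Hc_j})\le C\eta|h_j|_{j,s},\qquad h_j\in\Hc_j.
\]
For $g\in W_s$ we have $\sum_j|g_j-f_j|_{j,s}\le4r_s$. So the supremum in (\ref{onestage}) is at most $C\eta r_s$.

Put $h:=g^s-f$. By the triangle inequality, and then by (\ref{cmp}) and $\he_j\le\eta\epsilon_j$,
\begin{align*}
\Psi_s(g^s)-\Psi_s(f)&\ge\Psi_s(h)-2\sum_{j\in J}\epsilon_j\|h_j\|_{G_0}-2\sum_{j\in J}\epsilon_j^2\|f_j\|_{\Hc_j}\\
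&\ge\tfrac12\Psi_s(h)-2C_0\sum_{j\in J}\epsilon_j\|h_j\|_\Pi-2\eta^2r_s .
\end{align*}
Suppose first that we are in case (a) and $\sum_{j\notin J}\|h_j\|_\Pi>b\Lambda\sum_{j\in J}\|h_j\|_\Pi$. Then
\[
2C_0\sum_{j\in J}\epsilon_j\|h_j\|_\Pi\le\frac{2C_0^3}b\sum_{j\notin J}\epsilon_j\|h_j\|_\Pi\le\frac{2C_0^4}b\Psi_s(h)=\tfrac14\Psi_s(h).
\]
In all other situations $\sum_{j\in J}\|h_j\|_\Pi^2\le\beta^2\|h\|_\Pi^2$. Then (\ref{budget}) and (\ref{quad}) give
\[
2C_0\sum_{j\in J}\epsilon_j\|h_j\|_\Pi\le2C_0\eta\sqrt{r_s}\,\|h\|_\Pi\le C\eta(r_s+\Ec(g^s)).
\]
Either way, (\ref{onestage}) becomes $(1-C\eta)\Ec(g^s)+\frac14\Psi_s(h)\le\Ec(f)+C\eta r_s$. Since $\Ec(f)\le r_s/20$, this first gives $\Ec(g^s)\le r_s$, and then
\[
\Ec(g^s)+\tfrac14\Psi_s(h)\le\Ec(f)+C\eta r_s\le r_s/12 .
\]
Together with (\ref{claim}), this proves (\ref{out}).

\medskip\noindent\emph{Case (c).} For $C_3$ large, $f$ satisfies the first two conditions in (\ref{hull}) for every $s$. Every $g^s$ has norm at most $B_1/6$, and $B_1/3\le B_s$. So the norm bounds in (\ref{inv}) and (\ref{out}) always hold.

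Assume (\ref{inv}). By Bernstein's inequality, with conditional probability at least $1-e^{-sq}$,
\[
\|f-g^{s+1}\|_{G_s}^2\le2\|f-g^{s+1}\|_\Pi^2+CB_s^2sq/n_s\le Cr_s\le r_s/\eta ,
\]
and then $f\in\mathcal A_s$. For $g\in\mathcal A_s$, apply (\ref{nb}) to $h=g-f$ with $J=J_g\cup J_f$. By (\ref{hull}) and (\ref{cmp}),
\[
|P_{G_s}(\xi(g-f))|\le C(\eta^3r_s)^{1/2}(r_s/\eta+\eta^3r_s)^{1/2}\le C\eta r_s .
\]
By linearity and continuity, this bound extends to the closed convex hull $W_s$. Now (\ref{onestage}) gives (\ref{out}).
\end{proof}

\begin{proof}[Proof of Theorems \ref{t1} and \ref{t2}]
Use case (a), respectively (c), with $q=L$. In case (a), $Q_L=Q(f)$. In case (c), $\|f\|_{(1)}\le e\sum_j\|f_j\|_{\Hc_j}$, so $Q_L\le e^2Q'(f)$. Let $r_*$ be the least grid point above $20\Ec(f)+C_3Q_L$. It exists for $n\ge n_0$, and
\begin{equation}\label{rstar}
r_*\le40\Ec(f)+2C_3Q_L.
\end{equation}
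The grid has $O(\log n)$ points. With the required probability, therefore, $E$ occurs and the conclusion of Theorem \ref{tech} holds for all grid points $r\ge r_*$. We omit the superscript $L$.

All the balls $\mathcal B^r$ with $r\ge r_*$ contain $f$. Hence $r_*$ is admissible, and $\mathcal B^r$ meets $\mathcal B^{r_*}$ for every admissible $r$. Fix an admissible $r$ and put
\[
\bar r:=r\vee r_*,\qquad B^2:=\eta^2\bar rn/L,\qquad u:=\hat f^r-\hat f^{r_*}.
\]
Then $\|u\|_\infty\le2B$. By (\ref{B1}), also $B\ge1$ and $\|\hat f^{r_*}-f_*\|_\infty\le2B$. Write $\ell\circ\hat f^r-\ell\circ\hat f^{r_*}=\xi u+\omega$, where
\[
|\omega|\le2M_*|u|\bigl(|\hat f^r-f_*|+|\hat f^{r_*}-f_*|\bigr).
\]
Both summands satisfy Bernstein's moment condition with scale $CB^2$ and variance factor $CB^2(\Ec(\hat f^r)+\bar r)$. The candidates and their admissibility do not depend on $V$. So, with probability at least $1-4e^{-L}$,
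\[
|(P_V-P)(\xi u+\omega)|\le CB\sqrt{(\Ec(\hat f^r)+\bar r)L/n}+CB^2L/n\le C\eta(\Ec(\hat f^r)+\bar r).
\]
Take a union bound over $r$ and compare $\hat r$ with $r_*$ in (\ref{select}). This gives
\[
(1-C\eta)\Ec(\hat f)+\tfrac12\sqrt\eta\,\hat r\le\Ec(f)+2\sqrt\eta\,r_* .
\]
In view of (\ref{rstar}), Theorem \ref{t2} follows for small $\eta$.

In the penalized scheme, (\ref{cmp}) shows that every $g\in\mathcal B^r$ satisfies
\[
\sum_j\bigl(\be_j\|g_j-\hat f_j^r\|_\Pi+\be_j^2\|g_j-\hat f^r_j\|_{\Hc_j}\bigr)\le Cr.
\]
Join $\hat f$ to $f$ through a point of $\mathcal B^{\hat r}\cap\mathcal B^{r_*}$ and through $\hat f^{r_*}$. The sum on the left side of Theorem \ref{t1} is then at most $C(\hat r+r_*)$. This proves Theorem \ref{t1}, with $C_1$ a small multiple of $\sqrt\eta$.
\end{proof}

\section{Bounding the error of one stage}\label{s:stage}

We prove Lemma \ref{stage}. Write $g^0,B,r,\Psi,G,m,\|\cdot\|$ for $g^{s+1},B_s,r_s,\Psi_s,G_s,n_s,\|\cdot\|_{(s)}$, and put $t:=sq$. Then
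\begin{equation}\label{Bt}
B^2t/m\le16\eta^2r .
\end{equation}

Under the conditioning, $\|\cdot\|$ is a fixed multiple of an $\ell_p$-sum of Hilbert norms. Such a space embeds isometrically in $L_p$, and its dual embeds in $L_q$. Ball, Carlen and Lieb (1994) show that
\[
\tfrac12(\|x+y\|^2+\|x-y\|^2)\ge\|x\|^2+(p-1)\|y\|^2\quad\text{in }L_p,\ 1<p\le2,
\]
and that the reverse inequality holds in $L_q$ with the constant $q-1$. We use two consequences.
\begin{itemize}
\item[(i)] The function $\frac q{2\eta}\|\cdot-g^0\|^2$ is $1/\eta$-strongly convex, since $q(p-1)\ge1$.
\item[(ii)] For Rademacher signs $\varepsilon_i$, the dual norm satisfies $\E\|\sum_i\varepsilon_iz_i\|_*^2\le q\sum_i\|z_i\|_*^2$.
\end{itemize}
The evaluation functionals $h\mapsto h(x)$ have dual norm at most one.

\medskip\noindent\emph{The gradient at the center.} Put $\zeta:=\ell'\circ g^0-\xi$. Then $|\zeta|\le2M_*|g^0-f_*|\le CB$ and $P\zeta^2\le Cr$. Let
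\[
Z:=\sup_{\|h\|\le4B}|(P_G-P)(\zeta h)|.
\]
Symmetrization and (ii) give $\E Z\le8B\sqrt{qP\zeta^2/m}$. The functions $\zeta h$ are bounded by $CB^2$ and have variance at most $CB^2r$. By Talagrand's inequality in the form of Bousquet (2002) and by (\ref{Bt}), with probability at least $1-e^{-t}$,
\begin{equation}\label{Z}
Z\le2\E Z+C\bigl(B\sqrt{rt/m}+B^2t/m\bigr)\le C\eta r .
\end{equation}

\medskip\noindent\emph{A deterministic inequality.} Condition also on $G$, and suppose that $f\in W_s$. Put $\Psi'(g):=P_G((\ell'\circ g^0)g)+\Psi(g)$, and let $\Phi_i$ be the function minimized in (\ref{iter}). By (i), for $g\in W_s$,
\begin{align*}
\Phi_i(g)+a_ig(X_i')&\ge\Phi_i(w_i)+a_iw_i(X_i')+\frac{\|g-w_i\|^2}{2\eta}-|a_i|\,\|g-w_i\|\\
&\ge\Phi_i(w_i)+a_iw_i(X_i')-\frac\eta2a_i^2 .
\end{align*}
We have $\Phi_{i+1}(g)=\Phi_i(g)+a_ig(X_i')+\Psi'(g)$ and $\Phi_1(w_1)\ge\Psi'(w_1)$. Use the last display with $g=w_{i+1}$ for $i<m$ and with $g=f$ for $i=m$, and sum. The result is
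\begin{equation}\label{regret}
\sum_{i=1}^m\bigl(\Psi'(w_i)-\Psi'(f)-V_i\bigr)\le\frac{2qB^2}\eta,\qquad V_i:=a_i(f-w_i)(X_i')+\frac\eta2a_i^2 .
\end{equation}

\medskip\noindent\emph{Passing to expectations.} Let $\E_i$ denote expectation over $(X_i',Y_i')$ alone. The iterate $w_i$ does not depend on this point. Since $|a_i|\le2M_*|w_i-g^0|(X_i')\le CB$, we have
\[
|V_i|\le CB|a_i|\le CB^2,\qquad\E_ia_i^2\le C(\Ec(w_i)+r).
\]
The exponential supermartingale of Freedman (1975) gives, for each fixed $0<\lambda\le1/(CB^2)$ and with probability at least $1-e^{-t}$,
\[
\sum_i(V_i-\E_iV_i)\le\lambda\sum_i\E_iV_i^2+t/\lambda .
\]
We take $\lambda=\eta/B^2$. The right side is then at most $C\eta\sum_i(\Ec(w_i)+r)+B^2t/\eta$.

Next, since $P(\xi h)=0$, and by convexity of the loss,
\begin{align*}
&\E_i\bigl[a_i(w_i-f)(X_i')\bigr]+P_G\bigl((\ell'\circ g^0)(w_i-f)\bigr)\\
&\qquad=P\bigl((\ell'\circ w_i)(w_i-f)\bigr)+P_G(\xi(w_i-f))+(P_G-P)(\zeta(w_i-f))\\
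&\qquad\ge\Ec(w_i)-\Ec(f)-\sup_{g\in W_s}|P_G(\xi(g-f))|-Z .
\end{align*}
Substitute these bounds in (\ref{regret}), divide by $m$, and use (\ref{Bt}) and (\ref{Z}). We obtain
\[
\frac1m\sum_{i=1}^m\bigl((1-C\eta)\Ec(w_i)+\Psi(w_i)\bigr)\le\Ec(f)+\Psi(f)+C\eta r+\sup_{g\in W_s}|P_G(\xi(g-f))|.
\]
Jensen's inequality gives (\ref{onestage}). \qed

\section{Minimax rates}\label{s:minimax}

In this section constants may depend on $\alpha$ and $\beta$, and $\psi:=\psi_\beta$.

\subsection{Upper bounds}

Use the quadratic loss and $\bar N=N\vee n$, and let $D$ be the product of the unit balls. Here $K_j(x,x)=1$, and the numbers $\be_j$ are all equal, with $\be_j^2\le C(n^{-2\alpha/(2\alpha+1)}+L/n)$. Splitting a Fourier series at an optimally chosen frequency gives (\ref{interp}) with $\theta=1/(2\alpha)$.

The function $x\mapsto xL_x$ increases on $[1,N]$. Let $d_i:=2^i\wedge N$ for $0\le i\le I$, where $I$ is the first index with $d_I=N$ or $d_IL_{d_I}\ge n$. Then $d_iL_{d_i}\le2n$ for all $i$. Put
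\[
q_i:=6+\log(N/d_i),\qquad r^i:=C_4\psi(d_i),\qquad B^i:=\eta\sqrt{r^in/q_i},\qquad\hat f^i:=\hat f^{r^i,q_i}.
\]
Use the penalized scheme if $\beta<\infty$ and the hull scheme otherwise. The sequences $r^i$ and $B^i$ increase. Let $i_*$ be the first index with $d_{i_*}\ge d$, so that $d_{i_*}\le2d$.

For $i\ge i_*$, apply Theorem \ref{tech} with $f=f_*$. If $\beta<\infty$, use case (b) with any $J\supset J_{f_*}$ of cardinality $d_i$. If $\beta=\infty$, use case (c), where $\|f_*\|_{(1)}\le d_i(N/d_i)^{1/q_i}\le ed_i$. Since $L\le C(L_{d_i}+\log n)$, in both cases $Q_{q_i}\le C\psi(d_i)$. Also $r^i\le n^2$ for large $n$. So, for $C_4$ large, on $E$ and outside an event of probability $4e^{-q_i}$,
\begin{equation}\label{good}
\|\hat f^i-f_*\|_\Pi^2\le r^i,\qquad\|\hat f^i-f_*\|_\infty\le B^i .
\end{equation}

To adapt to $d$, put $u_i:=\hat f^{i-1}-\hat f^i$. Let $\hat\imath$ be the least index such that $\|u_i\|_\infty\le2B^i$ and $\|u_i\|_V^2\le7r^i$ for all $i>\hat\imath$. The estimator is $\hat f^{\hat\imath}$. By Bernstein's inequality, outside an event of probability $2e^{-q_i}$, the bound $\|u_i\|_\infty\le2B^i$ implies
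\[
\bigl|\|u_i\|_V^2-\|u_i\|_\Pi^2\bigr|\le\tfrac12\|u_i\|_\Pi^2+r^i .
\]
The total probability excluded is at most $\mathbb P(E^c)+6\sum_ie^{-q_i}\le\mathbb P(E^c)+18e^{-6}\le1/10$.

On the remaining event, (\ref{good}) shows that $\hat\imath\le i_*$, and $\|u_i\|_\Pi^2\le16r^i$ for all $i>\hat\imath$. Since $\psi(d')\le C(d'/d'')^{1/2}\psi(d'')$ for $d'\le d''$, we conclude that
\[
\|\hat f^{\hat\imath}-f_*\|_\Pi\le\sqrt{r^{i_*}}+4\sum_{i\le i_*}\sqrt{r^i}\le C\sqrt{\psi(d)} .
\]

\subsection{Lower bounds for independent covariates}

The terms $dn^{-2\alpha/(2\alpha+1)}$ and $dL_d/n$ are due to Raskutti, Wainwright and Yu (2012). We recall the argument in the form needed here.

Let $\Pi$ be the product measure. Choose $f_*$ as a sum of independent blocks. Each block is uniformly distributed over $M'$ functions $\pm a\varphi$, where $\varphi$ ranges over an orthonormal system and different blocks use different functions $\varphi$. Decoding a block wrongly by minimum distance costs at least $a^2/2$ in squared error. Given the other blocks, the Kullback--Leibler divergence between two values of a block is at most $2na^2$.

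Take $a^2=c\log M'/n$ with $c$ small. Pinsker's inequality for $M'=2$, and Fano's inequality for $M'\ge16$, show that each block is decoded wrongly with probability at least $0.45$. Hence, with probability more than $1/4$, at least a quarter of the blocks are decoded wrongly.

For the first term, use one block with $M'=2$ for each of the first $\lceil n^{1/(2\alpha+1)}\rceil$ cosines of each of $d$ coordinates. For the second term, if $N\ge8d$, use $d$ disjoint groups of $\lfloor N/d\rfloor$ coordinates as blocks, with $\varphi=\sqrt2\cos(2\pi x_j)$. In both cases $f_*\in\mathcal F_d$ for small $c$. If $N<8d$, the first term dominates the second.

\subsection{Lower bounds for dependent covariates}

If $d$ is bounded by a constant, the remaining terms of $\psi$ are $O(dL_d/n)$. So we may suppose that $d$ is large and, after decreasing it by one if necessary, even. The construction itself works for every even $d$. Its idea is to make $d$ components cancel exactly, except on a rare event on which they add up.

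\medskip\noindent\emph{The design.} Form $M:=\lfloor N/d\rfloor$ disjoint groups of $d$ coordinates. Any other coordinates are uniform and independent of everything else. Put
\[
\rho:=\frac{\log(2M)}{2n}\asymp\frac{L_d}n,\qquad w\in\{d\rho,1\},\qquad O:=(-w/2,w/2).
\]
Note that $d\rho\le1/2$. Generate $X$ as follows.
\begin{itemize}
\item With probability $\rho$, an event $\Omega$ occurs. Draw $Z$ uniformly from $O$ and independent symmetric signs $\varsigma_1,\dots,\varsigma_M$. Set $X_j=\varsigma_gZ$ for all $j$ in group $g$.
\item Otherwise, split each group independently into pairs by a uniformly random perfect matching, and treat the pairs independently. With probability $(w-\rho)/(1-\rho)$, a pair equals $(Z',-Z')$, with $Z'$ uniform on $O$. With the remaining probability, it consists of two independent uniform points of $\mathbb T\setminus O$.
\end{itemize}
Each $X_j$ falls in $O$ with probability $w$, and is uniform on $O$ and on its complement. Thus $\Pi\in\Pc_\infty$.

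\begin{lemma}\label{fr}
Let $w=d\rho$. Odd functions supported in $O$ and applied to different coordinates are orthogonal in $L_2(\Pi)$. Moreover, for all centered $h_j\in L_2(\mathbb T)$,
\[
\E\Bigl(\sum_jh_j(X_j)\Bigr)^2\ge\Bigl(1-\frac2d\Bigr)\sum_j\|h_j\|_{L_2(\mathbb T)}^2 .
\]
\end{lemma}

\begin{proof}
We may ignore the coordinates outside the groups. Write $h_j=o_j+e_j$, where $o_j(x):=\frac12(h_j(x)-h_j(-x))\mathbf 1_O(x)$. This is an orthogonal decomposition into centered functions.

The law of $X$ is invariant under changing the signs of all the coordinates of one group that lie in $O$. Hence $o_j(X_j)$ is orthogonal to every $e_k(X_k)$, and to $o_k(X_k)$ for $k$ in another group. For distinct $j,k$ in the same group,
\[
\E\,o_j(X_j)o_k(X_k)=\Bigl(\rho-\frac{w-\rho}{d-1}\Bigr)\frac{\langle o_j,o_k\rangle}w=0 .
\]
It remains to treat the functions $e_j$.

Given $\Omega^c$, each $X_j$ has a law $\nu$ such that $(1-\rho)\nu$ dominates $1-1/d$ times Lebesgue measure. Different groups are then independent. Distinct $j,k$ in one group give covariance $\Gamma(e_j,e_k)/(d-1)$, where $\Gamma$ is the covariance for a matched pair.

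For a matched pair, let $\mathcal Z$ be the variable that equals $|Z'|$ if the pair lies in $O$, and a fixed extra symbol otherwise. As the functions $e,e'$ under consideration are even on $O$,
\[
\Gamma(e,e')=\operatorname{Cov}\bigl(\E(e\mid\mathcal Z),\E(e'\mid\mathcal Z)\bigr).
\]
So $\Gamma$ is nonnegative definite and $\Gamma(e,e)\le\Var_\nu e$. Within a group it follows that $\sum_{j\ne k}\Gamma(e_j,e_k)\ge-\sum_j\Var_\nu e_j$. Therefore
\begin{align*}
\Var\Bigl(\sum_je_j(X_j)\Bigr)&\ge(1-\rho)\Bigl(1-\frac1{d-1}\Bigr)\sum_j\Var_\nu e_j\\
&\ge\Bigl(1-\frac1d\Bigr)\Bigl(1-\frac1{d-1}\Bigr)\sum_j\|e_j\|_{L_2(\mathbb T)}^2 .
\end{align*}
The last product equals $1-2/d$.
\end{proof}

\noindent\emph{The hypotheses.} Let $\phi$ be a bounded odd function supported in $O$, and put $f^g(x):=\sum_{j\in g}\phi(x_j)$ for each group $g$. Then $f^g(X)=0$ on $\Omega^c$, and $f^g(X)=d\varsigma_g\phi(Z)$ on $\Omega$. The functions $f^g$ are therefore orthogonal, with
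\[
\Delta:=\|f^g\|_\Pi^2=\rho d^2\|\phi\|_{L_2(\mathbb T)}^2/w .
\]
Let $f_*$ be uniformly distributed over the $2M$ functions $\pm f^g$. Their squared distances from each other are at least $2\Delta$.

Let $k$ be the number of sample points for which $\Omega$ occurs. At each such point the hypotheses take at most two values, and at the other points they all vanish. Given the design and the latent variables, the responses thus have at most $2^k$ different distributions. Any test identifies $f_*$ with probability at most
\[
\frac{\E2^k}{2M}=\frac{(1+\rho)^n}{2M}\le(2M)^{-1/2}<\frac34 .
\]
Consequently, every estimator has squared error at least $\Delta/2$ with probability at least $1/4$ for one of the hypotheses. The argument does not depend on the noise level.

\begin{proof}[End of the proof of Theorem \ref{t3}]
Fix a nonzero odd $\phi_0\in C_c^\infty(-\frac12,\frac12)$ and put $\phi(x):=cw^{\alpha-1/2}\phi_0(x/w)$. Its Fourier coefficients are $cw^{\alpha+1/2}\hat\phi_0(wk)$. So $\|\phi\|_{\Hc_j}\le1$ for small $c$, and $\pm f^g\in\mathcal F_d$. Moreover, $\Delta\asymp\rho d^2w^{2\alpha-1}$.

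If $\beta=\infty$, take $w=1$, which gives $\Delta\asymp d^2L_d/n$. If $\beta<\infty$, take $w=d\rho$, which gives $\Delta\asymp d(dL_d/n)^{2\alpha}$. In this case Lemma \ref{fr} shows that $\Pi\in\Pc_\beta$ as soon as $1-2/d\ge\beta^{-2}$. Each term of $\psi(d)$ is now a lower bound up to a constant, and hence so is their sum.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p4}]
Take $w=d\rho$, $\phi(x)=\operatorname{sign}(x)\mathbf 1_O(x)$ and $K_j(x,x')=\phi(x_j)\phi(x_j')$. The spaces $\Hc_j$ are orthogonal by Lemma \ref{fr}. A kernel of rank one has $\be_j^2=L/n$. Finally, $\Delta=\rho d^2\asymp d^2L_d/n$.
\end{proof}

\section*{References}
\begingroup\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Agarwal, A., Negahban, S. and Wainwright, M. J. (2012). Stochastic optimization and sparse statistical recovery: An optimal algorithm for high dimensions. arXiv:1207.4421.

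Ball, K., Carlen, E. A. and Lieb, E. H. (1994). Sharp uniform convexity and smoothness inequalities for trace norms. \emph{Invent. Math.} \textbf{115} 463--482.

Bekri, Y., Ilandarideva, S., Juditsky, A. and Perchet, V. (2022). Stochastic mirror descent for large-scale sparse recovery. arXiv:2210.12882.

Bousquet, O. (2002). A Bennett concentration inequality and its application to suprema of empirical processes. \emph{C. R. Math. Acad. Sci. Paris} \textbf{334} 495--500.

Ferrere, B., Gamboa, F. and Loubes, J.-M. (2026). Minimax additive regression under unknown dependent designs. arXiv:2609.39212.

Foygel, R. and Srebro, N. (2011). Fast-rate and optimistic-rate error bounds for L1-regularized regression. arXiv:1108.0373.

Freedman, D. A. (1975). On tail probabilities for martingales. \emph{Ann. Probab.} \textbf{3} 100--118.

Hsu, D., Kakade, S. M. and Zhang, T. (2012). A tail inequality for quadratic forms of subgaussian random vectors. \emph{Electron. Commun. Probab.} \textbf{17}, no. 52.

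Johnson, R. and Zhang, T. (2013). Accelerating stochastic gradient descent using predictive variance reduction. In \emph{Advances in Neural Information Processing Systems} \textbf{26}.

Juditsky, A., Kulunchakov, A. and Tsyntseus, H. (2020). Sparse recovery by reduced variance stochastic approximation. arXiv:2006.06365.

Kivinen, J. and Warmuth, M. K. (1997). Exponentiated gradient versus gradient descent for linear predictors. \emph{Inform. and Comput.} \textbf{132} 1--63.

Koltchinskii, V. and Yuan, M. (2010). Sparsity in multiple kernel learning. \emph{Ann. Statist.} \textbf{38} 3660--3695. arXiv:1211.2998.

Lepski, O. V. (1990). On a problem of adaptive estimation in Gaussian white noise. \emph{Theory Probab. Appl.} \textbf{35} 454--466.

Raskutti, G., Wainwright, M. J. and Yu, B. (2012). Minimax-optimal rates for sparse additive models over kernel classes via convex programming. \emph{J. Mach. Learn. Res.} \textbf{13} 389--427.

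Suzuki, T. and Sugiyama, M. (2013). Fast learning rate of multiple kernel learning: Trade-off between sparsity and smoothness. \emph{Ann. Statist.} \textbf{41} 1381--1405.

Tan, Z. and Zhang, C.-H. (2019). Doubly penalized estimation in additive regression with high-dimensional data. \emph{Ann. Statist.} \textbf{47} 2567--2600. arXiv:1704.07229.

Xiao, L. (2010). Dual averaging methods for regularized stochastic learning and online optimization. \emph{J. Mach. Learn. Res.} \textbf{11} 2543--2596.

Yao, Y. and Zhang, C.-H. (2020). Adaptive estimation in high-dimensional additive models with multi-resolution group Lasso. arXiv:2011.06765.

\endgroup
\end{document}
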